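\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\newcommand\cS{{\mathcal S}}
\newcommand\spec{{\rm spec}\,}
\newcommand\conv{{\rm conv}\,}
\newcommand\Real{{\rm Re}\,}
\newcommand\Imag{{\rm Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{remark}{\par\medskip\noindent\refstepcounter{theorem}{\bf Remark \thetheorem}\ }{\hfill$\Box$\par\medskip}
\newenvironment{example}{\par\medskip\noindent\refstepcounter{theorem}{\bf Example \thetheorem}\ }{\hfill$\Box$\par\medskip}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\par\medskip}
\newenvironment{proofof}[1]{\par\noindent{\bf Proof of #1.}}{\hfill\rule{2mm}{2mm}\par\medskip}

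\begin{document}
\title{\bf Tangent Lattice Lines and the Limiting Spectrum of Multilevel Toeplitz Matrices on Curved Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\footnotesize {\sc Abstract.}
We study the eigenvalues of banded Toeplitz matrices in $d\ge2$ variables with a complex even symbol $h$, truncated to the lattice points of a growing ball or of any other positively curved convex body. The amoeba conjecture of Wang, Song and Wang predicts that these eigenvalues fill the range $\Sigma$ of $h$. We prove that they reach the whole outer boundary of $\Sigma$. This holds for every such symbol, and no perturbation is added to the matrices. More precisely, given a neighbourhood of a point of this boundary, and any large $T$, some section whose radius is within a constant of $T$ has more than $T^\gamma$ eigenvalues in that neighbourhood, where $\gamma=\gamma(d)>0$. Beyond the outer boundary the eigenvalues accumulate only at countably many points, which we identify exactly when $d=2$. In particular, the upper limit of the spectral radii is $\max|h|$. The proof recovers the reflection coefficients of infinitely many one-dimensional Toeplitz matrices from the effect of adding one lattice point on a nearly tangent line. The interior of $\Sigma$ and the density of the eigenvalues are not determined here.
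\end{quote}

\section{Introduction and Main Results}\label{sec:intro}

This paper is about the matrices
\begin{equation}\label{eq:H}
(h_{x-y})_{x,y\in\Lambda},\qquad \Lambda\subset\Z^d\ \mbox{finite},\quad d\ge2,
\end{equation}
where the symbol $h(k)=\sum_m h_me^{im\cdot k}$ is a non-constant trigonometric polynomial with complex coefficients $h_m=h_{-m}$. They are complex symmetric but usually far from normal. In physics they are the {\sl reciprocal} lattice Hamiltonians with open boundary conditions. The corresponding operator on $\ell^2(\Z^d)$ is normal, with spectrum
\[
\Sigma\ :=\ h(\T^d),\qquad \T^d:=\R^d/2\pi\Z^d,
\]
and $\Sigma$ typically has interior points. We ask which points of $\Sigma$ are approached by eigenvalues of \eqref{eq:H} as $\Lambda$ grows.

The answer is observed to depend on the shape of $\Lambda$, a phenomenon known as the geometry-dependent skin effect \cite{ZYF}. Wang, Song and Wang \cite{WSW} proposed that generic shapes nevertheless share one limiting spectrum. It should consist of those $E$ for which the amoeba of $h-E$ has no central hole, that is, no complementary component on which all winding numbers vanish. Their support for this {\sl amoeba conjecture} is heuristic and numerical, with the disc as a main test case. For even $h$ the central hole is convex and symmetric about the origin, so it exists iff $E\notin\Sigma$. The predicted spectrum is therefore $\Sigma$ itself.

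{\bf Related work.} For $d=1$ the limiting spectrum of a banded Toeplitz matrix is given by the theorem of Schmidt and Spitzer \cite{SS}, and for even symbols it is the range. In any dimension, traces of powers determine the harmonic moments of a limiting eigenvalue distribution. This identifies the distribution if $\Sigma$ has empty interior and connected complement \cite{Tilli}. If $\Sigma$ has interior points, the moments do not locate its support \cite{PIBB}: they are compatible with all eigenvalues staying well inside $\Sigma$. The approaches proposed in the physics literature are reviewed in \cite{XHY}. We know of no earlier proof that the eigenvalues of the unperturbed matrices \eqref{eq:H} on discs reach the boundary of $\Sigma$ for general $h$.

Away from $\Sigma$ more is known. Multidimensional Szeg\H o theorems go back to \cite{Linnik,Doktorskii}. Stability of finite sections is characterised by local operators in \cite{KS}, and by limit operators in \cite{RRS} and, for general shapes, in \cite{Lindner}. Section \ref{sec:stab} applies this method to curved domains.

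{\bf Matrix notations.} Let $W$ be the Wiener algebra, with norm $\|a\|_W=\sum_m|a_m|$. For $a\in W$ and any $\Lambda\subset\Z^d$ put $T_\Lambda(a):=(a_{x-y})_{x,y\in\Lambda}$. All operators act on $\ell^\infty$ and $\|\cdot\|$ is the operator norm there, so that $\|T_\Lambda(a)\|\le\|a\|_W$. For a symbol $b$ in one variable, $T_j(b)$ is its $j\times j$ Toeplitz matrix. We write $D(E,r)$ for an open disc, and we count eigenvalues with algebraic multiplicity.

{\bf Curved finite sections.} Fix $f\in C^1(\R^d)$ with $\min f=f(\xi)=0$ such that, for some $A\ge1$,
\begin{equation}\label{eq:f}
A^{-1}|v|^2\ \le\ f(x+v)-f(x)-\nabla f(x)\cdot v\ \le\ A|v|^2,\qquad x,v\in\R^d.
\end{equation}
The main example is $f(x)=|x-\xi|^2$. One may also take the squared gauge function, centred at any $\xi$, of a convex body with $C^2$ boundary of positive curvature. By \eqref{eq:f}, the functions $\nabla f$ and $\sqrt f$ are Lipschitz, and $\sqrt{f(x)}$, $|\nabla f(x)|$ and $|x-\xi|$ are comparable.

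List the points of $\Z^d$ as $x_1,x_2,\dots$ in order of non-decreasing $f$, breaking ties arbitrarily, and put
\[
\Lambda_N:=\{x_1,\dots,x_N\},\qquad H_N:=T_{\Lambda_N}(h),\qquad L_N:=\sqrt{f(x_N)}\asymp N^{1/d}.
\]
We call $L_N$ the {\sl radius} of $H_N$. For balls with almost any centre there are no ties, and the $\Lambda_N$ are just the sets of lattice points in these balls. Call $F\subset\Z^d$ {\sl convex} if $F=\Z^d\cap\conv F$. Every $\Lambda_N$ is convex, since $f$ is strictly convex. The {\sl limiting spectrum} $\Sigma_\infty$ is the set of all partial limits of sequences $\lambda_N\in\spec H_N$.

{\bf Symbols along sublattices.} Let $E\notin\Sigma$. The function $a:=h-E$ is even and has no zeros, so its winding numbers vanish. Hence $a=e^c$ with $c$ even and real analytic. Locally, $c\in W$ depends holomorphically on $E$. A sublattice $M\subset\Z^d$ is {\sl primitive} if it contains all integer points of its real span. For such $M$ put
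\[
a^M(k)\ :=\ \exp\sum_{v\in M}c_ve^{iv\cdot k}.
\]
If $m\in\Z^d$ is a primitive vector, meaning that its entries are coprime, we regard $a^{\Z m}$ as a symbol in one variable:
\begin{equation}\label{eq:am}
a^m(t):=\exp\sum_{l\in\Z}c_{lm}t^l,\qquad D_j(m,E):=\det T_j(a^m),\qquad D_0:=1.
\end{equation}
These objects do not depend on the branch of $c$, and they are holomorphic on $\C\setminus\Sigma$.

{\bf Main results.} Let $O$ be the unbounded component of $\C\setminus\Sigma$, so that $\partial O$ is the outer boundary of $\Sigma$. Theorem \ref{th:main} shows that
\[
\partial O\ \subset\ \Sigma_\infty
\]
for every $h$ and $f$ as above. It also shows that the eigenvalues concerned are numerous, and that they occur in every sufficiently distant interval of radii of a certain fixed length. Theorem \ref{th:poll} shows that $\Sigma_\infty\cap O$ is countable. For $d=2$ the two theorems give the exact formula
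\begin{equation}\label{eq:exact}
\Sigma_\infty\cap\overline O\ =\ \partial O\ \cup\ \{E\in O:\ D_j(m,E)=0\mbox{ for some }j,m\},
\end{equation}
in which the second set is discrete in $O$. In every dimension, then, $\Sigma_\infty$ and $\Sigma$ agree up to a countable set once their holes are filled in. In particular the spectral radius and the spectral abscissa of $H_N$ have the upper limits predicted by the amoeba conjecture (Corollary \ref{cor:radius}).

This is a part of the conjecture and not all of it. We do not show that the interior of $\Sigma$ is filled, we do not compute the density of states, and we do not treat symbols that are not even.

{\bf Main techniques.} Near a suitable boundary point, $\Lambda_N$ looks like a half-space with a segment of $j$ lattice points in direction $m$ lying on top. The half-space factorization of Helson and Lowdenslager \cite{HL} then shows that adding the last point of the segment multiplies the determinant by almost exactly $D_j(m,E)/D_{j-1}(m,E)$. Curvature makes every pair $(j,m)$ occur. Thus the characteristic polynomials of the $H_N$ encode the reflection coefficients of all the symbols \eqref{eq:am}.

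If there were few eigenvalues near a point of $\partial O$, these coefficients would decay at an exponential rate that does not deteriorate near that point. An argument in the manner of Nevai and Totik \cite{NT} would then continue $1/(h-E)$ across a zero of $h-E$. The principle that failure of analytic continuation keeps eigenvalues near the range is due, for $d=1$, to Widom \cite{Widom}.

\section{Stability of the Finite Sections}\label{sec:stab}

Throughout this section $E\notin\Sigma$ and $a=h-E=e^c$. We begin with the sets that describe $\Lambda_N$ locally.

\begin{lemma}\label{lem:fact}
Let $\Z^d$ be the disjoint union of $P$, $M$ and $-P$, where $M$ is a primitive sublattice, $P+P\subset P$ and $P+M\subset P$. Let $\Lambda\subset\Z^d$ satisfy $\Lambda-P\subset\Lambda$.

{\bf a)} At most one coset of $M$ meets $\Lambda$ without being contained in it. Let $F\subset M$ be a translate of its intersection with $\Lambda$. If $T_F(a^M)$ is invertible, or if there is no such coset, then $T_\Lambda(a)$ is invertible. The norm of the inverse is bounded in terms of $\|c\|_W$ and $\|T_F(a^M)^{-1}\|$.

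{\bf b)} If moreover $\Lambda=(-P)\cup F$ with $0\in F\subset M$, then
\[
T_\Lambda(a)^{-1}(0,0)\ =\ T_F(a^M)^{-1}(0,0).
\]
\end{lemma}
\begin{proof}
{\bf a)} Of two different cosets, one is a translate of the other by an element of $-P$. If the latter meets $\Lambda$, the former is contained in $\Lambda$. This proves the first claim.

Let $c^\pm$ be the part of the Fourier series of $c$ with frequencies in $\pm P$. Convolution with the coefficients of $e^{\pm c^-}$ preserves the sequences supported in $\Lambda$. Convolution with those of $e^{\pm c^+}$ preserves the sequences supported in $\Z^d\setminus\Lambda$. Therefore
\begin{equation}\label{eq:fact}
T_\Lambda(a)\ =\ T_\Lambda(e^{c^+})\,T_\Lambda(a^M)\,T_\Lambda(e^{c^-}),
\end{equation}
and the outer factors have the inverses $T_\Lambda(e^{-c^\pm})$. The middle factor is a direct sum over the cosets of $M$. On a full coset its inverse is convolution with the coefficients of $1/a^M$. The symbols $e^{-c^\pm}$ and $1/a^M$ have $W$-norm at most $\exp\|c\|_W$, and the claim follows.

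{\bf b)} Apply the inverses of the three factors in \eqref{eq:fact} to the unit vector $e_0$. The first fixes $e_0$, because $P\cap\Lambda=\varnothing$. The second gives $T_F(a^M)^{-1}e_0$, which is supported in $F$. The third changes only entries in $-P$.
\end{proof}

We use the following theorem of Baxter \cite{Baxter}. If a symbol $b$ in one variable has a logarithm in $W$, then $T_j(b)$ is invertible for all large $j$, and the inverses are uniformly bounded on $\ell^1$. By transposition the same holds on $\ell^\infty$.

\begin{lemma}\label{lem:lines}
Every $E\notin\Sigma$ has a neighbourhood on which, for all but finitely many pairs $(j,m)$, the matrices $T_j(a^m)$ are invertible with uniformly bounded inverses.
\end{lemma}
\begin{proof}
At the point $E$ we have $\|e^{-c_0}a^m-1\|_W\le1/2$ for all but finitely many $m$. For these $m$ use a Neumann series, and for the others use Baxter's theorem. The bounds persist near $E$, because $a^m\in W$ is locally Lipschitz in $E$, uniformly in $m$.
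\end{proof}

Call $E\notin\Sigma$ {\sl regular} if $T_F(a^M)$ is invertible for every primitive $M$ of rank less than $d$ and every finite convex non-empty $F\subset M$. For $d=2$ this just means that all $D_j(m,E)$ are non-zero. Let $\cS$ be the set of $E\notin\Sigma$ for which
\begin{equation}\label{eq:stable}
\limsup_{N\to\infty}\|(H_N-E)^{-1}\|<\infty\qquad\mbox{and}\qquad\sup_{j,m}\|T_j(a^m)^{-1}\|<\infty,
\end{equation}
where the inverse of a singular matrix has norm $\infty$. By a Neumann series, $\cS$ is open and both bounds hold uniformly on its compact subsets. In particular, such a subset contains no eigenvalue of $H_N$ for large $N$.

\begin{proposition}\label{prop:stab}
Every regular point belongs to $\cS$.
\end{proposition}
\begin{proof}
The second bound in \eqref{eq:stable} follows from regularity and Lemma \ref{lem:lines}. Suppose that the first fails. Then there are $N_n\to\infty$ and vectors $u_n$ with $\|u_n\|_\infty=1$ and $\|(H_{N_n}-E)u_n\|_\infty\to0$. Choose $y_n\in\Lambda_{N_n}$ with $|u_n(y_n)|=1$. After passing to a subsequence, the sets $\Lambda_{N_n}-y_n$ converge pointwise to a convex set $\Lambda$, and the vectors $u_n(y_n+\cdot)$ converge pointwise to some $u\in\ell^\infty(\Lambda)$. Then $|u(0)|=1$ and $T_\Lambda(a)u=0$. We obtain a contradiction by showing that $T_\Lambda(a)$ is invertible.

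Put $g_n:=\nabla f(y_n)$ and $\tau_n:=L_{N_n}^2-f(y_n)$. Passing to a further subsequence, we may assume that, for all $v\in\Z^d$, the limits
\[
\lim_n\, g_n\cdot v\qquad\mbox{and}\qquad \lambda(v):=\lim_n\,(g_n\cdot v-\tau_n)
\]
exist in $[-\infty,\infty]$. Let $M$ be the set of $v$ for which the first limit is finite, and $P$ the set for which it is $+\infty$. These sets satisfy the hypotheses of Lemma \ref{lem:fact}. By \eqref{eq:f}, we have $v\in\Lambda$ if $\lambda(v)=-\infty$, and $v\notin\Lambda$ if $\lambda(v)=+\infty$. If $v\in\Lambda$ and $p\in P$ then $\lambda(v-p)=-\infty$, so that $\Lambda-P\subset\Lambda$.

If $M=\Z^d$ then $y_n$ is bounded, so $\tau_n\to\infty$ and $\Lambda=\Z^d$. Otherwise $M$ has rank less than $d$. On each coset of $M$, the function $\lambda$ is then identically $-\infty$, identically $+\infty$, or finite. In the last case $g_n\cdot v-\tau_n\ge-C(1+|v|)$ on the coset, with $C$ independent of $n$. The lower bound in \eqref{eq:f} then shows that the coset meets $\Lambda$ in a finite convex set. In all cases Lemma \ref{lem:fact} a) applies, by the regularity of $E$.
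\end{proof}

Call a component of $\C\setminus\Sigma$ {\sl admissible} if it contains a regular point.

\begin{corollary}\label{cor:count}
The component $O$ is admissible. If $G$ is an admissible component then $G\setminus\cS$ is countable.
\end{corollary}
\begin{proof}
As $E\to\infty$ we have $\|c-c_0\|_W\to0$, so all large $E$ are regular. The irregular points of $G$ are the zeros of the countably many holomorphic functions $\det T_F(a^M)$, and none of these vanishes identically on $G$.
\end{proof}

\section{Adding One Lattice Point}\label{sec:one}

We now compare consecutive characteristic polynomials through
\begin{equation}\label{eq:r}
r_N(E)\ :=\ \frac{\det(H_{N-1}-E)}{\det(H_N-E)}\ =\ (H_N-E)^{-1}(x_N,x_N).
\end{equation}
From here on $T$ is a large parameter and
\[
R\ :=\ T^{1/(d+4)}.
\]

\begin{proposition}\label{prop:ratio}
There is a constant $w=w(A,d)$ with the following property. For all large $T$, every primitive $m$ and every $j\ge1$ with $j|m|\le R$, there is an index $N=N(T,m,j)$ such that $L_{N-1},L_N\in[T-w,T+w]$ and
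\begin{equation}\label{eq:ratio}
r_N(E)\ =\ \frac{D_{j-1}(m,E)}{D_j(m,E)}\,\big(1+O(e^{-\kappa R})\big),\qquad T\to\infty.
\end{equation}
This holds uniformly in $j$, $m$ and $E\in K$, for each compact $K\subset\cS$, with $\kappa=\kappa(K)>0$. The index $N$ does not depend on $E$ or $K$.
\end{proposition}
\begin{proof}
{\bf Step 1: the normal.} We choose a unit vector $\nu\perp m$ such that $\nu\cdot v\ne0$ for all $v\in\Z^d\setminus\Z m$, and
\begin{equation}\label{eq:nu}
|\nu\cdot v|\ \ge\ \delta_dR^{-d-1}\qquad\mbox{if also }|v|\le R,
\end{equation}
where $\delta_d>0$ depends only on $d$. The projection of any $v\in\Z^d\setminus\Z m$ onto $m^\perp$ has length at least $1/|m|\ge1/R$. So for $d=2$ either choice of $\nu$ works. For $d\ge3$ choose $\nu$ uniformly at random in the unit sphere of $m^\perp$. Each of the $O(R^d)$ conditions \eqref{eq:nu} fails with probability $O(\delta_dR^{-d})$, and $\nu\cdot v=0$ has probability zero. So a small $\delta_d$ will do.

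{\bf Step 2: the point.} Let $p$ maximise $\nu\cdot x$ on $\{f\le T^2\}$. Then $f(p)=T^2$ and $\nabla f(p)=s\nu$ with $s\asymp T$. Take $y\in\Z^d$ with $|y-p|\le\sqrt d$. Let $x=x_N$ be the $j$th point of the line $y+\Z m$ to appear in our enumeration.

On this line $\nabla f(p)\cdot(z-p)$ has a constant value $\tau=O(T)$, so that
\[
A^{-1}|z-p|^2\ \le\ f(z)-T^2-\tau\ \le\ A|z-p|^2,\qquad z\in y+\Z m.
\]
The $j$ points $y,y+m,\dots,y+(j-1)m$ lie within $\sqrt d+R$ of $p$. Hence $f(x)-T^2-\tau\le A(\sqrt d+R)^2$. It follows that $|x-p|=O(R)$ and $f(x)=T^2+O(T)$, so that $L_N=T+O(1)$. Since $\sqrt f$ is Lipschitz, some lattice point $z$ satisfies $L_N-O(1)\le\sqrt{f(z)}<L_N$. Thus also $L_{N-1}=T+O(1)$. This defines $w$.

{\bf Step 3: the local picture.} Both $\Lambda_{N-1}$ and $\Lambda_N$ are convex. So $F:=(\Lambda_N-x)\cap\Z m$ consists of $j$ consecutive points, with $0$ at one end. For $v\notin\Z m$ with $|v|\le R$ we have
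\[
f(x+v)-f(x)\ =\ s\,\nu\cdot v+O(R^2).
\]
By \eqref{eq:nu} the first term has modulus at least a constant times $R^3$. Hence, for large $T$, we have $x+v\in\Lambda_N$ iff $\nu\cdot v<0$. In other words, $\Lambda_N-x$ agrees in the ball $|v|\le R$ with
\[
\Lambda\ :=\ \{v\in\Z^d:\ \nu\cdot v<0\}\ \cup\ F.
\]
Let $E\in K$ and $u:=T_\Lambda(a)^{-1}e_0$. By Lemma \ref{lem:fact}, \eqref{eq:stable} and Cramer's rule,
\[
\|u\|_\infty=O(1)\qquad\mbox{and}\qquad u(0)=D_{j-1}(m,E)/D_j(m,E).
\]

{\bf Step 4: comparison.} Translate $x$ to the origin, and let $\tilde u$ be the restriction of $u$ to $|v|\le R$, extended by zero. Since $H_N$ is banded,
\[
(H_N-E)\tilde u\ =\ e_0+e,
\]
where $\|e\|_\infty=O(1)$ and $e$ vanishes for $|v|<R-O(1)$.

We now use the Combes--Thomas argument \cite{CT}. Conjugation by the weight $e^{-\kappa|v|}$ changes $H_N$ by $O(\kappa)$ in norm. So, for small $\kappa$, the conjugated matrices $H_N-E$ still have uniformly bounded inverses. Consequently $\big((H_N-E)^{-1}e\big)(0)=O(e^{-\kappa R})$, and \eqref{eq:r} gives $r_N(E)=u(0)+O(e^{-\kappa R})$.

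Finally, $1/u(0)=D_j/D_{j-1}$ is the Schur complement of $T_{j-1}(a^m)$ in $T_j(a^m)$. It is bounded, by \eqref{eq:stable}. The error is therefore also a relative error.
\end{proof}

A first consequence is a description of the limiting spectrum outside $\Sigma$.

\begin{theorem}\label{th:poll}
Let $G$ be an admissible component of $\C\setminus\Sigma$, for example $G=O$. Let $Z$ be the set of $E\in G$ such that $D_j(m,E)=0$ for some $j$ and $m$.

{\bf a)} The set $\Sigma_\infty\cap G$ is countable and contains $Z$.

{\bf b)} The set $Z$ is discrete in $G$. If $d=2$ then $\Sigma_\infty\cap G=Z$.
\end{theorem}
\begin{proof}
{\bf a)} The set $\Sigma_\infty$ does not meet $\cS$, so countability follows from Corollary \ref{cor:count}. Now let $D_j(m,E_1)=0$, with $j$ minimal for this $m$ and $E_1$. There are arbitrarily small circles around $E_1$ that lie in $\cS$ and enclose no zero of $D_{j-1}(m,\cdot)$. On such a circle $D_{j-1}/D_j$ has a negative winding number. By \eqref{eq:ratio}, so does $r_N$ for $N=N(T,m,j)$ and all large $T$. Hence $H_N$ has an eigenvalue inside the circle.

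{\bf b)} By Lemma \ref{lem:lines}, only finitely many of the functions $D_j(m,\cdot)$ have zeros near a given point, and none vanishes identically. If $d=2$ then the points of $G\setminus Z$ are regular, and so they lie in $\cS$.
\end{proof}

\begin{example}
Take $d=2$ and $h(k)=\cos k_1+i\cos2k_1$. Then $\Sigma$ is a parabolic arc that misses $0$, and $D_1((1,0),E)=-E$. Thus $0\in\Sigma_\infty\setminus\Sigma$. By Hurwitz's theorem a nearby zero of $D_1$ survives every sufficiently small even perturbation of $h$, including perturbations that depend on $k_2$. So the second set in \eqref{eq:exact} is non-empty for an open set of symbols.
\end{example}

\section{The Boundary of the Spectrum}\label{sec:bdry}

Here is our main result. The constant $w$ is that of Proposition \ref{prop:ratio}.

\begin{theorem}\label{th:main}
Let $G$ be an admissible component of $\C\setminus\Sigma$, for example $G=O$, and put
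\[
\gamma\ :=\ \frac1{3(d+2)(d+4)}.
\]
For every $\varepsilon>0$ there is a $T_0$ with the following property. For all $T\ge T_0$ and all $E_0\in\partial G$, some $H_N$ with $|L_N-T|\le w$ has more than $T^\gamma$ eigenvalues in $D(E_0,\varepsilon)$. In particular, $\partial G\subset\Sigma_\infty$.
\end{theorem}

\subsection{Reflection coefficients}

We prepare the proof by expressing $1/a$ through the determinants $D_j$. Fix $E\in\cS$ and a primitive $m$, and put $\rho_j:=D_{j+1}/D_j$. There is a unique polynomial $Q_j=Q_{m,j}$ of degree at most $j$, with $Q_j(0)=1$, such that the coefficients of $a^mQ_j$ at $t^0,t^1,\dots,t^j$ are $\rho_j,0,\dots,0$. Its coefficient vector is $\rho_jT_{j+1}(a^m)^{-1}e_0$.

Let $j\ge1$, and let $\Delta$ be the coefficient of $t^j$ in $a^mQ_{j-1}$. Since $a^m$ is even, the corresponding coefficients for $Q_{j-1}(t)$ and for its reflection $t^jQ_{j-1}(1/t)$ are
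\[
(\rho_{j-1},0,\dots,0,\Delta)\qquad\mbox{and}\qquad(\Delta,0,\dots,0,\rho_{j-1}).
\]
Combining the two so that the last entry cancels gives the Levinson--Szeg\H o recursion
\begin{equation}\label{eq:lev}
Q_j(t)=Q_{j-1}(t)-\alpha_{jm}\,t^jQ_{j-1}(1/t),\qquad \frac{\rho_j}{\rho_{j-1}}=1-\alpha_{jm}^2,
\end{equation}
with $\alpha_{jm}:=\Delta/\rho_{j-1}$. Every $v\in\Z^d\setminus\{0\}$ is uniquely of the form $jm$ with $j\ge1$ and $m$ primitive. So this defines a {\sl reflection coefficient} $\alpha_v=\alpha_v(E)$ for each such $v$. For $n\ge1$ put
\[
S_n(k)\ :=\ e^{-c_0}\prod_{m\ {\rm primitive}}Q_{m,\lfloor n/|m|\rfloor}(e^{im\cdot k}).
\]
This is a trigonometric polynomial, since the factors with $|m|>n$ equal $1$.

\begin{lemma}\label{lem:alpha}
For each compact $K\subset\cS$ there are $C,\beta>0$ such that the following hold for all $E\in K$.

{\bf a)} $|\alpha_v|\le Ce^{-\beta|v|}$ for all $v\ne0$.

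{\bf b)} $|a(k)S_n(k)-1|\le Ce^{-\beta n/2}$ for all $k\in\R^d$.

{\bf c)} For all $\eta>0$ and all $k\in\C^d$ with $|\Imag k|\le\eta$,
\[
|S_n(k)|\ \le\ C\prod_{0<|v|\le n}\big(1+|\alpha_v|e^{\eta|v|}\big).
\]
\end{lemma}
\begin{proof}
{\bf a)} Since $c$ is analytic, we can choose $\beta$ so that $\sum_{v\ne0}|c_v|e^{\beta|v|}$ is bounded on $K$. Then
\[
q_m(t)\ :=\ \exp\Big(-\sum_{l\ge1}c_{lm}t^l\Big)\ =\ \sum_{l\ge0}q_{m,l}t^l
\]
satisfies $\sum_l|q_{m,l}|e^{\beta l|m|}\le C$, uniformly in $m$. The product $a^mq_m$ has constant term $e^{c_0}$ and contains no positive powers of $t$. Truncate $q_m$ at degree $j$ and use \eqref{eq:stable}. This gives
\begin{equation}\label{eq:Qq}
e^{c_0}\rho_j^{-1}Q_j(t)\ =\ \sum_{l=0}^j\big(q_{m,l}+O(e^{-\beta(j+1)|m|})\big)\,t^l.
\end{equation}
By \eqref{eq:lev} the coefficient of $t^j$ in $Q_j$ is $-\alpha_{jm}$. The numbers $\rho_j$ are bounded, as we saw in the proof of Proposition \ref{prop:ratio}. This proves a).

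{\bf b)} The constant term in \eqref{eq:Qq} shows that $\rho_j\to e^{c_0}$. Hence $Q_j\to q_m$ coefficientwise as $j\to\infty$. By \eqref{eq:lev} and a), the $Q_j$ are uniformly bounded in $W$ and
\[
\|Q_{m,j}-q_m\|_W\ \le\ Ce^{-\beta(j+1)|m|},\qquad j\ge0.
\]
In particular $\|Q_{m,j}\|_W$ and $\|q_m\|_W$ are at most $1+Ce^{-\beta|m|}$, and the product of these bounds over all $m$ is finite. Since
\[
1/a(k)\ =\ e^{-c_0}\prod_{m\ {\rm primitive}}q_m(e^{im\cdot k}),
\]
we obtain $\|S_n-1/a\|_W\le C\sum_me^{-\beta\max(n,|m|)}\le Ce^{-\beta n/2}$, with varying constants $C$.

{\bf c)} Give the coefficient of $t^l$ the weight $e^{\eta l|m|}$. By \eqref{eq:lev}, the weighted $\ell^1$-norm of $Q_j$ is at most $1+|\alpha_{jm}|e^{\eta j|m|}$ times that of $Q_{j-1}$. This norm bounds $|Q_j(e^{im\cdot k})|$ for $|\Imag k|\le\eta$.
\end{proof}

The rate $\beta$ provided by this lemma deteriorates as $E$ approaches $\Sigma$. We will show that a shortage of eigenvalues would give a rate that does not.

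\subsection{Proof of the main theorem}

We use the two-constants theorem \cite{Ransford} in the following form. Let $B'\subset D(E_0,\delta)$ be a closed disc. There is a $\theta\in(0,1)$ such that, if $\phi$ is holomorphic with $|\phi|\le M_1$ on $D(E_0,3\delta)$ and $|\phi|\le M_0\le M_1$ on $B'$, then $|\phi|\le M_0^\theta M_1^{1-\theta}$ on $D(E_0,2\delta)$.

\medskip
\begin{proofof}{Theorem \ref{th:main}}
Since $\partial G$ is compact, it suffices to treat one point $E_0\in\partial G$ and one disc $D(E_0,4\delta)$. Suppose that, for arbitrarily large $T$, every $H_N$ with $|L_N-T|\le w$ has at most $T^\gamma$ eigenvalues in this disc. We let $T\to\infty$ through such values, and put
\[
n_1\ :=\ T^{2\gamma},\qquad n_2\ :=\ n_1^{d+2}\ =\ R^{2/3}.
\]
For $v=jm$ with $n_1\le|v|\le n_2$ we have $(j+1)|m|\le R$, so we can define the rational function
\[
\Psi_v\ :=\ r_{N(T,m,j)}\,/\,r_{N(T,m,j+1)}.
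\]
By \eqref{eq:ratio} and \eqref{eq:lev}, on each compact subset of $\cS$,
\begin{equation}\label{eq:Psi}
\Psi_v\ =\ (1-\alpha_v^2)\big(1+O(e^{-\kappa R})\big).
\end{equation}
All estimates below are uniform for $v$ in this range.

{\bf Step 1: an estimate on the whole disc.} By Corollary \ref{cor:count}, we can fix a closed disc $B\subset\cS\cap G\cap D(E_0,\delta)$. Let $B'$ be the concentric disc of half the radius, and let $\beta$ be the rate that Lemma \ref{lem:alpha} gives for $K=B$. Since $|v|=o(R)$, \eqref{eq:Psi} shows that $\Psi_v=1+O(e^{-2\beta|v|})$ on $B$. By Cauchy's estimate,
\[
g\ :=\ \Psi_v'/\Psi_v\ =\ O(e^{-2\beta|v|})\qquad\mbox{on }B'.
\]

On the other hand, $g(E)$ is a sum of $O(T^d)$ terms $\pm(E-\lambda)^{-1}$. Here $\lambda$ runs through the eigenvalues of four matrices, all with radii in $[T-w,T+w]$. Let $\Pi(E)$ be the product of $(E-\lambda)/(8\delta)$ over those $\lambda$ that lie in $D(E_0,4\delta)$. There are at most $4T^\gamma$ factors, and each has modulus at most $1$ in that disc. So $\Pi g$ is holomorphic and $O(T^d)$ on $D(E_0,3\delta)$.

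Apply the two-constants theorem, and recall that $|v|\ge T^{2\gamma}$. For large $T$ we obtain
\begin{equation}\label{eq:Pig}
|\Pi g|\ \le\ e^{-8\eta|v|}\quad\mbox{on }D(E_0,2\delta),\qquad\mbox{where }\eta:=\theta\beta/8.
\end{equation}
The number $\eta$ depends only on the data fixed so far.

{\bf Step 2: a point close to $\Sigma$.} A non-constant entire function on $\C^d$ is an open map. Hence $h(\{k:|\Imag k|<\eta/2\})$ is a neighbourhood of $E_0\in\Sigma$. Using Corollary \ref{cor:count} again, we can fix
\[
E_1\in(\cS\cap G\cap D(E_0,\delta))\setminus B\qquad\mbox{and}\qquad k_*\in\C^d
\]
with
\begin{equation}\label{eq:zero}
h(k_*)=E_1,\qquad 0<|\Imag k_*|<\eta/2.
\end{equation}

For large $T$ there are no zeros of $\Pi$ in $B$ or in a fixed disc around $E_1$. We claim that the centre of $B$ can be joined to $E_1$ by a path of bounded length in $D(E_0,2\delta)$ that keeps distance at least $1/T$ from all zeros of $\Pi$. To see this, shift the straight segment perpendicularly by a small amount, and connect its ends back within the two discs. The available shifts fill a fixed interval, while the forbidden ones have measure at most $8T^{\gamma-1}$.

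On this path $|\Pi|\ge\exp(-O(T^\gamma\log T))$. Since $|v|\ge T^{2\gamma}$, \eqref{eq:Pig} gives $|g|\le e^{-6\eta|v|}$ there. Integrating $g$ along the path, we find that $\Psi_v(E_1)=1+O(e^{-6\eta|v|})$. Now apply \eqref{eq:Psi} at the single point $E_1$. Its constants may depend on $E_1$, but $|v|=o(R)$. So, for large $T$,
\begin{equation}\label{eq:fast}
|\alpha_v(E_1)|\ \le\ e^{-2\eta|v|},\qquad n_1\le|v|\le n_2.
\end{equation}

{\bf Step 3: the contradiction.} Take $E=E_1$, so that $a=h-E_1$, and consider the trigonometric polynomial $\phi:=aS_{n_2}-1$. By Lemma \ref{lem:alpha} b) there is a $\beta_1>0$, independent of $T$, such that
\[
|\phi(k)|\ \le\ Ce^{-\beta_1n_2/2},\qquad k\in\R^d.
\]
Next we use Lemma \ref{lem:alpha} c). There are $O(n_1^d)$ factors with $|v|<n_1$, and each is $O(e^{\eta n_1})$. By \eqref{eq:fast}, the remaining factors have a bounded product. Thus
\[
|\phi(k)|\ \le\ \exp\big(O(n_1^{d+1})\big),\qquad|\Imag k|\le\eta.
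\]
Apply the three-lines theorem to
\[
z\ \mapsto\ \phi\big(\Real k_*+z\,\Imag k_*/|\Imag k_*|\big)
\]
in the strip $0\le\Imag z\le\eta$. Since $|\Imag k_*|<\eta/2$ and $n_2=n_1^{d+2}$, it gives
\[
|\phi(k_*)|\ \le\ \exp\big(-\beta_1n_2/4+O(n_1^{d+1})\big)\ \to\ 0.
\]
But $a(k_*)=0$ by \eqref{eq:zero}, so that $\phi(k_*)=-1$. This is a contradiction.
\end{proofof}

\subsection{Consequences}

Theorems \ref{th:poll} and \ref{th:main}, with $G=O$, prove \eqref{eq:exact}. They also determine the extreme eigenvalues.

\begin{corollary}\label{cor:radius}
{\bf a)} The unbounded component of $\C\setminus\Sigma_\infty$ is $O$ with a countable set removed.

{\bf b)} As $T\to\infty$, the convex hull of $\bigcup_{|L_N-T|\le w}\spec H_N$ converges to $\conv\Sigma$ in the Hausdorff metric. In particular,
\[
\limsup_{N\to\infty}\ \max_{\lambda\in\spec H_N}|\lambda|=\max_{\T^d}|h|,\qquad
\limsup_{N\to\infty}\ \max_{\lambda\in\spec H_N}\Real\lambda=\max_{\T^d}\Real h.
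\]
\end{corollary}
\begin{proof}
{\bf a)} The closed set $\Sigma_\infty$ contains $\partial O$ and meets $O$ in a countable set. Removing a countable set does not disconnect a plane domain.

{\bf b)} Each $H_N$ is a compression of a normal operator on $\ell^2(\Z^d)$ with spectrum $\Sigma$. So its eigenvalues lie in $\conv\Sigma$. Every extreme point of $\conv\Sigma$ lies in $\partial O$, and Theorem \ref{th:main} applies to it.
\end{proof}

\begin{remark}
{\bf a)} The proof compares neighbouring sections. It produces the eigenvalues for some radius in each interval $[T-w,T+w]$, and we do not know whether they are present for every large radius. The lower bound $T^\gamma$ is also far smaller than the order $T^d$ predicted in \cite{WSW}.

{\bf b)} Evenness of $h$ enters in two places. It provides the logarithm $c$ at every $E\notin\Sigma$, and it produces the square in \eqref{eq:lev}. For a general symbol the square becomes a product of two different reflection coefficients. Decay of that product does not control the factors separately, which is why the argument does not extend as it stands.
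\end{remark}

\end{document}
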